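\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mZ}{\mathbf{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\pb}{p^{\mathrm{b}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{thm}{Theorem}[section]
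\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{Main}{Main Result}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[A $q$-expansion principle and Ihara's lemma]{A $q$-expansion principle and Ihara's lemma for the cohomology of $\GL_n$ over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_n$ over a number field. We prove that a fixed critical value for $\GL_n\times\GL_{n-1}$ clears the denominators of the Whittaker functions of all integral bottom degree classes of $\pi$, at all tame levels. Under a non-vanishing hypothesis it follows that, for all but finitely many $p$, the $p$-optimal Whittaker period identifies the integral cohomology with the integral Whittaker model away from $p$ and the conductor, and that Ihara's lemma holds for $\pi$ at all the remaining places. We verify the hypothesis for $n=2$, and for regular weights when $n$ is odd or the base field contains a CM field.
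\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The finite part of a cohomological cuspidal automorphic representation $\pi$ of $\GL_n$ over a number field $F$ has two natural realisations: its Whittaker model, and its contribution to Betti cohomology in the bottom degree. Raghuram and Shahidi \cite{RS} showed that one complex number, the \emph{Whittaker period}, matches the rational structures of the two at every level. This underlies the rationality theorems for the critical values of $\GL_n\times\GL_{n-1}$ \cite{Rag,LLS}. With congruences in view, Hara, Miyazaki and Namikawa \cite{HMN} introduced the \emph{$p$-optimal} period $\pb(\pi)$, and proved over totally imaginary fields that the critical values are uniformly integral with respect to it.

The period $\pb(\pi)$ is defined by looking at a single vector, the new vector. Arguments with congruences constantly change the level, and so one is led to the following problem.
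\begin{quotation}
Does the $p$-optimal period match the two \emph{integral} structures at every level prime to $p$? That is, is a class integral exactly when its Whittaker function is?
\end{quotation}
An affirmative answer is a $q$-expansion principle for Betti cohomology. It contains \emph{Ihara's lemma} for $\pi$, since it says that a combination of old classes is divisible by $p$ only when its Fourier coefficients are. The difficulty is that a Betti class modulo $p$ has no Fourier expansion. Moreover the locally symmetric spaces are usually not algebraic varieties, and for general $F$ no Galois representations are available.

\subsection{Main result and comparison with previous research}
Fix an isomorphism $\mC\cong\mC_p$, and let $\cO\subset\mC$ be the resulting valuation ring. Let $\gN$ be the conductor of $\pi$. To a Whittaker function $W$ of $\pi$ on the finite ad\`eles away from $p$ one attaches a cohomology class $\delta(W)$; see Section~\ref{subsec:settings}. We call the highest weight $\lambda$ of $\pi$ \emph{regular} if $\lambda_{\tau,1}>\dots>\lambda_{\tau,n}$ for every embedding $\tau\colon F\to\mC$.

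\begin{Main}[rough form of Theorems~\ref{thm:I}, \ref{thm:II} and Corollary~\ref{cor:ihara}]
Suppose that $n=2$, or that $\lambda$ is regular and $n$ is odd, or that $\lambda$ is regular and $F$ contains a CM field.
\begin{enumerate}
\item For every $p$ there is a non-zero normalised critical value $\cL$ with the following property. If $\delta(W)/\pb(\pi)$ is integral at some tame level, then $\cL\cdot W$ takes values in $\cO$.
\item For all but finitely many $p$, and for every $W$ which is the new vector at the places dividing $\gN$, the class $\delta(W)/\pb(\pi)$ is integral at some tame level if and only if the part of $W$ away from $p\gN$ takes values in $\cO$.
\item For all but finitely many $p$ and every $v\nmid p\gN$, the reduction of the normalised new class generates a representation of $\GL_n(F_v)$ all of whose non-zero subrepresentations are generic.
\end{enumerate}
For arbitrary $F$, $n$ and $\lambda$, assertions $(2)$ and $(3)$ hold as soon as one suitable critical value is non-zero $($hypothesis {\rm(NV)} of Section~$\ref{subsec:ihara})$.
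\end{Main}

\begin{rmk}
At any one level, the two lattices agree for almost all $p$ for trivial reasons. The content of the result is that $\cL$ and the finite set of excluded primes do not depend on the level or on $v$. Hypothesis (NV) holds whenever an interlacing Rankin--Selberg $L$-function of $\pi$ has a non-central critical point. We do not verify it for the trivial weight when $n\geq3$. Also, our results concern the classes attached to $\pi$, and say nothing about torsion classes which do not lift to characteristic zero.
\end{rmk}

For $n=2$, Ihara's lemma is due to Ihara and Ribet \cite{Rib} over $\mQ$, and to Klosin \cite{Klo} and Calegari and Venkatesh \cite{CV} over imaginary quadratic fields. These proofs work in cohomological degree one and rest on the congruence subgroup property. Dimitrov \cite{Dim} treated totally real fields under a large image hypothesis, by the geometry of Hilbert modular varieties. Over a general number field the lemma is one of the conjectures assumed by Iyengar, Khare and Manning \cite[Conjecture~D]{IKM} in their integral modularity lifting theorem.

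In higher rank, the formulation by genericity is due to Clozel, Harris and Taylor \cite{CHT}, who conjectured it for definite unitary groups. The results of Boyer \cite{Boy} and Yang \cite{Yan} in that direction use Shimura varieties. The works just cited treat a whole localised cohomology group at a given $p$, so their conclusions are stronger than ours where they apply. We know of no result in the literature for $\GL_n$ itself with $n\geq3$, or for $\GL_2$ over the remaining number fields.

Ihara's lemma is known to be useful for proving that $L$-values are non-zero modulo $p$, as in Vatsal's work \cite{Vat}. The present article goes in the opposite direction.

\subsection{Strategy and contents of the article}
Suppose that $\delta(W)/\pb(\pi)$ is integral at a level supported on a finite set $T$. We apply an integral combination of unipotent translations which concentrates $W$ near the identity. The generalised modular symbol of Kazhdan, Mazur and Schmidt \cite{KMS} then gives $W(1)$ times a critical value \emph{deprived of its Euler factors at $T$}. So this product is integral. By itself this gives no uniform bound, because the missing Euler factors may be divisible by a power of $p$ which grows with $T$.

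We remove them as follows. The twists by the characters of a ray class $p$-group $\Delta$ assemble into an element of $\cO[\Delta]$, in the manner of Mazur and Tate \cite{MT}. We choose the conductor of $\Delta$ to be one auxiliary prime, such that every $v\in T$ has very large order in $\Delta$. The Euler factors then behave like primitive polynomials, and a form of Gauss's lemma cancels them. The cost is one new Euler factor, at the auxiliary prime. We make it harmless by choosing among $n(n-1)+1$ fixed twists.

The unipotent operators are a variant of Howe vectors \cite{Bar} and of the Birch lemma of \cite{KMS}. The auxiliary primes are of the kind used by Chevalley \cite{Che} and in the Taylor--Wiles method. Measures built from such primes also appear in the work of Kriz and Nordentoft \cite{KN}.

Section~\ref{sec:main} contains the precise statements, and deduces them from five auxiliary results. These are proved in Sections~\ref{sec:cut}, \ref{sec:gauss}, \ref{sec:unram} and Appendix~\ref{sec:app}.

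\subsection{Basic notation}
Let $F$ be a number field with ad\`ele ring $F_\mA$, and let $n\geq2$. For a finite place $v$ we write $\gr_v$ for the valuation ring of $F_v$, $\varpi_v$ for a uniformiser, $q_v$ for the order of the residue field and $d_v$ for a generator of the different. A superscript $p$ or $S$ on an ad\`elic object removes the places above $p$ or in $S$. By a \emph{character of $F$} we mean a Hecke character of finite order which is trivial at the archimedean places. We also regard it as a Galois character.

For a prime $p$ we fix an isomorphism $\mC\cong\mC_p$. It gives an absolute value $|\cdot|_p$ on $\mC$, with valuation ring $\cO$, maximal ideal $\gm$ and residue field $k=\overline{\mathbf{F}}_p$. Our finite sets of excluded primes will not depend on the isomorphisms chosen. For a finite group $\Delta$ and $\theta\in\mC[\Delta]$, let $\|\theta\|$ be the largest $|\cdot|_p$-value of a coefficient of $\theta$, and let $\aug\theta$ be the sum of the coefficients.

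Let $N_n\subset\GL_n$ be the upper triangular unipotent group, and embed $\GL_r$ in $\GL_n$ as the upper left block. Let $\psi$ be the standard additive character of $F\backslash F_\mA$, regarded also as a character of $N_n$. Whittaker models $\cW(\cdot)$ are taken with respect to $\psi$ on $\GL_n$ and $\psi^{-1}$ on $\GL_{n-1}$. The new vector $W_v^\ess$ on $\GL_n(F_v)$ is normalised to take the value $1$ at $\mathrm{diag}(d_v^{n-1},\dots,d_v,1)^{-1}$, and similarly on $\GL_{n-1}$. We give $\GL_{n-1}(\gr_v)$ volume $1$ and $N_{n-1}(F_v)$ the self-dual measure, and put
\[
Z_v(s,W,W',\chi)=\int_{N_{n-1}(F_v)\backslash\GL_{n-1}(F_v)}W(h)W'(h)\chi_v(\det h)\,|\det h|_v^{s-\frac12}\,dh .
\]

\section{Main results}\label{sec:main}

\subsection{Cohomological representations and $p$-optimal periods}\label{subsec:settings}
Let $K_n$ be the product of the groups $\mathrm{SO}(n)$ at the $r_1$ real places and $\mathrm{U}(n)$ at the $r_2$ complex places. Let $\widetilde K_n$ be its product with the connected archimedean centre. For an open compact subgroup $\cK$ of $\GL_n(F_{\mA,\fin})$, put
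\[
Y^{(n)}_\cK=\GL_n(F)\backslash\GL_n(F_\mA)/\widetilde K_n\cK,\qquad
b_n=r_1\lfloor n^2/4\rfloor+r_2\,n(n-1)/2 .
\]

Let $\pi$ be a cohomological cuspidal automorphic representation of $\GL_n(F_\mA)$, of highest weight $\lambda=(\lambda_\tau)_{\tau\colon F\to\mC}$ and conductor $\gN$. As in \cite{HMN}, this means that $\pi$ contributes to the cohomology of the local system $\cV$ attached to $\bigotimes_\tau V_{\lambda_\tau^\vee}$.

We fix a $\mZ$-form of each $V_{\lambda_\tau^\vee}$, for instance that of \cite[Section~2.3.1]{HMN}. The group $\prod_{v\mid p}\GL_n(\gr_v)$ acts on the resulting $\cO$-lattice. This defines a sheaf $\cV_\cO$ with $\cV_\cO[1/p]=\cV$, by the construction of \cite[Appendix~A]{HMN}, which applies to every $F$ and $p$. Let $\cK_1(\gN)$ be the mirahoric subgroup of level $\gN$. \emph{All levels $\cK$ below have the same $p$-component as $\cK_1(\gN)$.}

\begin{dfn}
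A class in $\varinjlim_\cK H^{b_n}_{\rm c}(Y^{(n)}_\cK,\cV)$ is \emph{integral at level $\cK$} if it comes from $H^{b_n}_{\rm c}(Y^{(n)}_\cK,\cV_\cO)$. It is \emph{integral} if it is integral at some level.
\end{dfn}

The integral classes form an $\cO[\GL_n(F^p_{\mA,\fin})]$-module. Fix a non-zero relative Lie algebra cohomology class $[\pi_\infty]$ of degree $b_n$ which is an eigenvector for the archimedean component group. For $W\in\cW(\pi^p_\fin)$, let $\delta(W)$ be the cuspidal class attached to $[\pi_\infty]\otimes W_p^\ess\otimes W$, viewed in compactly supported cohomology. The map $\delta$ is injective and $\GL_n(F^p_{\mA,\fin})$-equivariant.

The classes in $\mC\,\delta(W^\ess)$ which are integral at level $\cK_1(\gN)$ form a free $\cO$-module of rank one. The \emph{$p$-optimal Whittaker period} $\pb(\pi)$ is defined, up to $\cO^\times$, by requiring that
\[
\eta(\pi):=\delta(W^\ess)/\pb(\pi)
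\]
generate this module \cite[Section~2.5.3]{HMN}.

\subsection{The cup product pairing and critical values}\label{subsec:cup}
Let $\sigma$ be a cohomological cuspidal automorphic representation of $\GL_{n-1}(F_\mA)$ whose weight $\mu$ satisfies
\begin{equation}\label{eq:interlace}
\lambda^\vee_{\tau,1}\geq\mu_{\tau,1}\geq\lambda^\vee_{\tau,2}\geq\dots\geq\mu_{\tau,n-1}\geq\lambda^\vee_{\tau,n}\qquad\text{for all }\tau .
\end{equation}
Then $\frac12$ is a critical point of $L(s,\pi\times\sigma)$. The other critical points are reached by twisting $\sigma$ by powers of $|\det|$. Fix an invariant pairing between the two coefficient systems, namely a product over $\tau$ of non-zero pairings defined over $\mZ$.

Let $\cK'\subset\cK\cap\GL_{n-1}(F_{\mA,\fin})$ be an open compact subgroup which is a product of local groups, one of them torsion-free. Then
\[
\cY_{\cK'}=\GL_{n-1}(F)\backslash\GL_{n-1}(F_\mA)/K_{n-1}\cK'
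\]
is an oriented manifold of dimension $b_n+b_{n-1}$. It maps to $Y^{(n-1)}_{\cK'}$, and it maps properly to $Y^{(n)}_\cK$. For a compactly supported class $\eta$ on $Y^{(n)}_\cK$ of degree $b_n$, a class $\xi$ on $Y^{(n-1)}_{\cK'}$ of degree $b_{n-1}$ and a locally constant function $f$ on $\cY_{\cK'}$, we put
\[
\langle\eta,\xi;f\rangle=\int_{\cY_{\cK'}}f\cdot\eta\cup\xi .
\]
This lies in $\cO$ if $\eta$ and $\xi$ are integral at these levels and $f$ is $\cO$-valued.

Suppose that $\eta$ and $\xi$ are attached to $[\pi_\infty]\otimes\bigotimes_vW_v$ and $[\sigma_\infty]\otimes\bigotimes_vW'_v$, and that $\chi$ is a character of $F$ trivial on $\det\cK'$. Unfolding the Rankin--Selberg integral gives
\begin{equation}\label{eq:cup}
\langle\eta,\xi;\chi\circ\det\rangle=I_\infty\,\vol(\cK')^{-1}\prod_{v<\infty}Z_v(s,W_v,W_v',\chi)\Big|_{s=\frac12},
\end{equation}
where the product is continued analytically and $I_\infty$ depends only on the archimedean data; see \cite{Rag} and \cite[Section~2.2]{HMN}.

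We call $\sigma$, together with $[\sigma_\infty]$, a \emph{companion} of $\pi$ if \eqref{eq:interlace} holds and $I_\infty\neq0$. By Sun's theorem \cite{Sun}, $I_\infty\neq0$ as soon as the signs of $[\pi_\infty]$ and $[\sigma_\infty]$ at the real places match. For odd $n$ this is arranged by the choice of $[\sigma_\infty]$. For even $n$ it is arranged by a quadratic twist of $\sigma$, which may be taken unramified at $p$.

Assume that $\sigma$ is unramified at $p$. For $v\mid p$, the theory of the new vector \cite{JPSS1} and the change of variable made in \cite[Section~2.5.2]{HMN} give a constant $\kappa_v\neq0$ such that, for $\chi$ unramified at $v$,
\begin{equation}\label{eq:ess}
\frac{Z_v(s,W_v^\ess,W_v'^{\,\ess},\chi)}{L(s,\pi_v\times\sigma_v\otimes\chi_v)}\bigg|_{s=\frac12}=\kappa_v\,\chi_v(d_v)^{-n(n-1)/2}.
\end{equation}
One has $\kappa_v=1$ if $F_v/\mQ_p$ is unramified. We define the \emph{normalised critical value}
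\[
\cL(\chi)=I_\infty\prod_{v\mid p}\kappa_v\cdot\frac{L_\fin(\frac12,\pi\times\sigma\otimes\chi)}{\pb(\pi)\,\pb(\sigma)} .
\]
For totally imaginary $F$, and with the choices made there, \cite[Main Result~I]{HMN} evaluates $I_\infty$ as the archimedean $L$-factor times powers of $2$ and $\sqrt{-1}$.

\subsection{Denominators of Whittaker functions}

\begin{dfn}
A set $\cX$ of $n(n-1)+1$ characters of $F$ is \emph{separated at $p$} if its members are unramified at $p$ and take pairwise distinct values modulo $\gm$ at some element of $\Gal(\overline F/F(\mu_p))$.
\end{dfn}

\begin{thm}[Main Result I]\label{thm:I}
Let $F$ be any number field and $p$ any prime. Let $\sigma$ be a companion of $\pi$ unramified at $p$, and let $\cX$ be separated at $p$. If $W\in\cW(\pi_\fin^p)$ and $\delta(W)/\pb(\pi)$ is integral, then
\[
|W(g)|_p\cdot\min_{\chi\in\cX}|\cL(\chi)|_p\leq1\qquad\text{for all }g\in\GL_n(F^p_{\mA,\fin}).
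\]
\end{thm}

The proof uses three lemmas. The first is proved in Section~\ref{sec:cut}, and the other two in Section~\ref{sec:gauss}. Write $\cK_v(c)$ for the principal congruence subgroup of $\GL_{n-1}(\gr_v)$ of level $\varpi_v^c$.

\begin{lem}\label{lem:cut}
Let $v\nmid p$, let $c\geq1$, and let $\mathcal U\subset\cW(\pi_v)$ be a finite dimensional subspace. There are $e_v\in\cO[\GL_n(F_v)]$ and a constant $m_v$ such that
\[
Z_v(s,e_vW,W',\chi)=m_v\,W(1)W'(1)
\]
whenever $W\in\mathcal U$ and both $W'$ and $\chi_v\circ\det$ are right $\cK_v(c)$-invariant. Moreover $m_v/\vol(\cK_v(c'))\in\cO^\times$ for all $c'\geq1$.
\end{lem}

\begin{lem}\label{lem:prime}
Let $T$ be a finite set of finite places, let $\cX$ be separated at $p$, and let $N\geq1$. There are infinitely many primes $\gq$ of $F$ such that the values $\chi(\varpi_\gq)$, $\chi\in\cX$, are pairwise distinct modulo $\gm$, and every $v\in T$ has order divisible by $p^N$ in the wide ray class group modulo $\gq$.
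\end{lem}

\begin{lem}\label{lem:gauss}
Given $a_1,\dots,a_D\in\mC$ and real numbers $C,\epsilon>0$, there is an integer $N$ with the following property. Let $\Delta$ be a finite abelian $p$-group, let $g_1,\dots,g_D\in\Delta$ have order at least $p^N$, and let $\theta\in\mC[\Delta]$ satisfy $\|\theta\|\leq C$. Then
\[
|\aug\theta|_p\leq\max\Bigl\{\Bigl\|\theta\prod_{i=1}^D(1-a_ig_i)\Bigr\|,\ \epsilon\Bigr\}.
\]
\end{lem}

\begin{proof}[Proof of Theorem~$\ref{thm:I}$]
Translation preserves integrality, so it suffices to treat $g=1$. We may assume that $W(1)\neq0$. Put $\eta=\delta(W)/\pb(\pi)$.

\emph{Step 1: data independent of the auxiliary prime.}
Choose a finite set $T$ of finite places prime to $p$, so large that the following holds outside $T$ and $p$:
\begin{itemize}
\item[--] $\pi$, $\sigma$, $\psi$ and all members of $\cX$ are unramified;
\item[--] $W$ is the new vector, so that $W=W_T\otimes W^{\ess,T}$ and $W(1)=W_T(1)$;
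\item[--] some level at which $\eta$ is integral has component $\GL_n(\gr_v)$.
\end{itemize}
Translating $\eta(\sigma)$ at the places of $T$, we get an integral class $\xi=\delta(W')/\pb(\sigma)$ with $W'(1)=1$.

For $v\in T$ and $\chi\in\cX$, define a polynomial $P_{v,\chi}$ with constant term $1$ by
\[
P_{v,\chi}(q_v^{-s})=L(s+\tfrac12,\pi_v\times\sigma_v\otimes\chi_v)^{-1}.
\]
By \cite{JPSS2}, each local $L$-factor is a finite sum of local zeta integrals. Take the corresponding vectors at each $v\in T$, and the new vectors elsewhere. We obtain, for each $\chi$, finitely many pairs $(W_i,W_i')$ whose zeta integrals over $T$ add up to the product of the $L$-factors. This identity persists under unramified twists at the places of $T$. Choose $a\in\mC^\times$ such that all the classes
\[
\eta_i=a\,\delta(W_i)/\pb(\pi),\qquad\xi_i=a\,\delta(W_i')/\pb(\sigma)
\]
are integral at levels which are maximal outside $T$ and $p$. Let $\cK''_T\subset\prod_{v\in T}\GL_{n-1}(\gr_v)$ be a product of principal congruence subgroups which is contained in these levels and on which $\chi\circ\det$ is trivial for all $\chi\in\cX$. Put $C=|a^{-2}\vol(\cK''_T)|_p$.

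\emph{Step 2: the auxiliary prime.}
Let $\epsilon>0$. Choose $N$ so that, for each $\chi\in\cX$, Lemma~\ref{lem:gauss} applies to $C$, $\epsilon$ and the inverse roots of $\prod_{v\in T}P_{v,\chi}$. Choose $\gq\notin T$, $\gq\nmid p$, as in Lemma~\ref{lem:prime}. Let $\Delta$ be the maximal $p$-quotient of the wide ray class group modulo $\gq$, and let $[v]\in\Delta$ be the class of $\varpi_v$.

The polynomial defined by $P_\gq(q_\gq^{-s})=L(s+\frac12,\pi_\gq\times\sigma_\gq)^{-1}$ has degree $n(n-1)$ and constant term $1$. By Lagrange interpolation, its coefficients are $\cO$-linear combinations of its values at the $n(n-1)+1$ points $\chi(\varpi_\gq)$. We can therefore fix $\chi\in\cX$ with
\[
|P_\gq(\chi(\varpi_\gq))|_p\geq1 .
\]

Write $L^{(\gq)}_\fin$ for the finite $L$-function without its factor at $\gq$. Let $\theta\in\mC[\Delta]$ be the element such that, for every character $\varphi$ of $\Delta$,
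\[
\varphi(\theta)=I_\infty\prod_{v\mid p}\kappa_v\,(\chi\varphi)_v(d_v)^{-n(n-1)/2}\cdot\frac{L^{(\gq)}_\fin(\frac12,\pi\times\sigma\otimes\chi\varphi)}{\pb(\pi)\,\pb(\sigma)} .
\]
Taking $\varphi=1$, we find
\begin{equation}\label{eq:aug}
|\aug\theta|_p=|\cL(\chi)|_p\,|P_\gq(\chi(\varpi_\gq))|_p\geq|\cL(\chi)|_p .
\end{equation}

\emph{Step 3: two integral elements of the group ring.}
Let $\cK'$ be maximal outside $T\cup\{\gq\}$, and a sufficiently deep principal congruence subgroup at these places. For $x\in\Delta$, let $1_x$ be the characteristic function of the set of points of $\cY_{\cK'}$ whose determinant maps to $x$. For classes $\eta'$, $\xi'$ integral at levels containing $\cK'$, put
\[
\Theta(\eta',\xi')=\sum_{x\in\Delta}\langle\eta',\xi';1_x\cdot\chi\circ\det\rangle\,x\ \in\cO[\Delta].
\]
Its value at $\varphi$ is $\langle\eta',\xi';\chi\varphi\circ\det\rangle$, and is computed by \eqref{eq:cup} and \eqref{eq:ess}.

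Let $e_\gq$ be given by Lemma~\ref{lem:cut} for $\mathcal U=\mC W_\gq^\ess$ and $c=1$. Take first $\cK'_T=\cK''_T$. The factor at $\gq$ in \eqref{eq:cup}, including the volume, is a unit independent of $\varphi$. Comparing values at all $\varphi$, we get
\[
\sum_i\Theta(e_\gq\eta_i,\xi_i)\in\cO^\times\cdot a^2\vol(\cK''_T)^{-1}\,\theta .
\]
Hence $\|\theta\|\leq C$.

Next write $W_T\in\bigotimes_{v\in T}\mathcal U_v$ with finite dimensional spaces $\mathcal U_v$. Let $e_T=\prod_{v\in T}e_v$ be given by Lemma~\ref{lem:cut}, with $c$ large enough for $W'$ and $\chi$. With $\cK'$ sufficiently deep at $T$ and $\gq$, the factor at $T$ in \eqref{eq:cup} is now $W(1)$ times a unit independent of $\varphi$. Therefore
\[
\Theta(e_\gq e_T\eta,\xi)\in\cO^\times\cdot W(1)\,\theta\prod_{v\in T}P_{v,\chi}([v]).
\]
Hence $\|\theta\prod_{v\in T}P_{v,\chi}([v])\|\leq|W(1)|_p^{-1}$.

\emph{Step 4: conclusion.}
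Lemma~\ref{lem:gauss} and \eqref{eq:aug} give
\[
\min_{\chi'\in\cX}|\cL(\chi')|_p\leq|\aug\theta|_p\leq\max\{|W(1)|_p^{-1},\epsilon\}.
\]
Since $\epsilon$ was arbitrary, the theorem follows.
\end{proof}

\subsection{The integral Whittaker model and Ihara's lemma}\label{subsec:ihara}
Let $\mQ(\pi,\sigma)$ be the compositum of the fields of rationality of $\pi$ and $\sigma$. We consider the following hypothesis.
\begin{itemize}
\item[(NV)] There are a companion $\sigma$ of $\pi$ and a character $\chi$ of $F$ such that $L(\frac12,\pi\times\sigma\otimes\chi)\neq0$, and the order of $\chi$ is divisible by a prime $\ell>n(n-1)+1$ which is unramified in $\mQ(\pi,\sigma)$.
\end{itemize}
If $\frac12$ is not the centre of symmetry of $L(s,\pi\times\sigma)$, then the value is non-zero for every $\chi$, by \cite{Sha} and the functional equation. So (NV) holds in that case. In Appendix~\ref{sec:app} we prove the following.

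\begin{prop}\label{prop:NV}
Suppose that $n=2$, or that $\lambda$ is regular and $n$ is odd, or that $\lambda$ is regular and $F$ contains a CM field. Then {\rm(NV)} holds. For any given $p$, one can take $\sigma$ and $\chi$ unramified at $p$, and $\ell>p$.
\end{prop}

Let $S$ be the set of places dividing $p\gN$, and let $v\notin S$. The spherical Hecke operators at $v$ preserve a lattice in the cohomology, so the Satake parameters of $\pi_v$ lie in $\cO^\times$. Let $\cM_v$ be the largest quotient of $\cO[\GL_n(F_v)/\GL_n(\gr_v)]$ on which the spherical Hecke algebra acts by its character on $\pi_v$.

The next proposition is local, and is proved in Section~\ref{sec:unram}. In the quasi-banal case it is close to a result of Vign\'eras in the appendix to \cite{CHT}. We need it with no condition on $q_v$ modulo $p$.

\begin{prop}\label{prop:unram}
The map $\cM_v\to\cW(\pi_v)$, $g\mapsto gW_v^\ess$, is injective, and its image consists of $\cO$-valued functions. For every torsion-free $\cO$-module $E$, each $E$-valued function in $\cW(\pi_v)\otimes_\cO E$ lies in $\cM_v\otimes_\cO E$.
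\end{prop}

\begin{thm}[Main Result II]\label{thm:II}
Assume {\rm(NV)}. For all but finitely many $p$, the following conditions on $W^S\in\cW(\pi^S_\fin)$ are equivalent, where $W$ is the product of $W^S$ with the new vectors at the places of $S$ prime to $p$.
\begin{enumerate}
\item[(a)] The class $\delta(W)/\pb(\pi)$ is integral.
\item[(b)] The function $W^S$ takes values in $\cO$.
\item[(c)] The class $\delta(W)/\pb(\pi)$ lies in $\cO[\GL_n(F^S_{\mA,\fin})]\,\eta(\pi)$.
\end{enumerate}
More precisely, they are equivalent for every $p$ for which there are $\sigma$ and $\cX$ as in Theorem~$\ref{thm:I}$ with $\cL(\chi)\in\cO^\times$ for all $\chi\in\cX$.
\end{thm}

\begin{proof}
We start with the last assertion. Since each new vector takes the value $1$, Theorem~\ref{thm:I} shows that (a) implies (b). Clearly (c) implies (a). To see that (b) implies (c), we use induction on the size of a finite set $T$ outside which $W^S$ is the new vector. For $v\in T$, apply Proposition~\ref{prop:unram} with $E$ the module of $\cO$-valued functions in $\cW(\pi_{T\smallsetminus\{v\}})$.

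Now take $\sigma$, $\chi$ and $\ell$ as in (NV). Write $\chi=\chi_0\omega$, with $\omega$ of $\ell$-power order and $\chi_0$ of order prime to $\ell$, and put
\[
\cX=\{\chi_0\omega^j\mid1\leq j\leq n(n-1)+1\}.
\]
Since $\ell$ is unramified in the field generated by $\mQ(\pi,\sigma)$ and the values of $\chi_0$, these characters are conjugate to $\chi$ under $\mathrm{Aut}(\mC/\mQ(\pi,\sigma))$. The vanishing of a critical value is invariant under $\mathrm{Aut}(\mC)$ \cite[Corollary~1.4]{Rag}. So all the corresponding $L$-values are non-zero.

The set $\cX$ is separated at $p$ provided that $p\neq\ell$, that $\chi$ is unramified at $p$, and that $\omega$ is non-trivial on $\Gal(\overline F/F(\mu_p))$. This holds for almost all $p$, because $F(\mu_p)/F$ is totally ramified above $p$ when $p$ is unramified in $F$.

It remains to see that the $\cL(\chi')$, $\chi'\in\cX$, are units for almost all $p$. Let $\Omega(\pi)$ and $\Omega(\sigma)$ be Whittaker periods in the sense of \cite{RS}. Thus $\delta(W^\ess)/\Omega(\pi)$ is defined over a number field, and likewise for $\sigma$. By \cite{Rag}, the finitely many numbers
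\[
I_\infty L_\fin(\tfrac12,\pi\times\sigma\otimes\chi')/(\Omega(\pi)\Omega(\sigma))
\]
are algebraic. Being non-zero, they are units for almost all $p$. The sheaves $\cV_\cO$ for the various $p$ all come from one sheaf over the ring of integers of a number field, whose cohomology at level $\cK_1(\gN)$ is finitely generated. A non-zero rational class is therefore integral and primitive for almost all $p$. Thus $\pb(\pi)/\Omega(\pi)$ and $\pb(\sigma)/\Omega(\sigma)$ are units for almost all $p$. Finally, for almost all $p$ the representation $\sigma$ is unramified at $p$ and $\kappa_v=1$ for $v\mid p$.
\end{proof}

In the cases of Proposition~\ref{prop:NV}, the set $\cX$ just constructed can be made separated at any given $p$. Indeed $\ell>p$ forces $\omega$ to be non-trivial on $\Gal(\overline F/F(\mu_p))$. So Theorem~\ref{thm:I} gives assertion (1) of the Main Result.

For almost all $p$, the orders of the isotropy groups of the orbifold $Y^{(n)}_{\cK_1(\gN)}$ are prime to $p$, and $H^{b_n}_{\rm c}(Y^{(n)}_{\cK_1(\gN)},\cV_\cO)$ is torsion-free. Then $\eta(\pi)$ has a unique lift $\widetilde\eta$ to this group, and $\widetilde\eta$ is a Hecke eigenclass. Let $\overline\eta$ be its image in $\varinjlim_\cK H^{b_n}_{\rm c}(Y^{(n)}_\cK,\cV_\cO\otimes k)$.

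\begin{cor}[Ihara's lemma]\label{cor:ihara}
Assume {\rm(NV)}. For all but finitely many $p$, the representation $k[\GL_n(F^S_{\mA,\fin})]\,\overline\eta$ embeds in the space of $k$-valued Whittaker functions, with $\overline\eta$ going to the reduction of $W^{\ess,S}$. In particular, for every $v\nmid p\gN$, each non-zero $\GL_n(F_v)$-subrepresentation of it has a non-zero Whittaker functional.
\end{cor}

\begin{proof}
Put $G^S=\GL_n(F^S_{\mA,\fin})$, and let $\Lambda$ be the module of $\cO$-valued functions in $\cW(\pi_\fin^S)$. By Theorem~\ref{thm:II} there are surjections
\[
{\bigotimes}'_{v\notin S}\cM_v\longrightarrow\cO[G^S]\,\widetilde\eta\longrightarrow\cO[G^S]\,\eta(\pi)\cong\Lambda .
\]
Their composite is injective, by Proposition~\ref{prop:unram} and the flatness of torsion-free $\cO$-modules. So $\cO[G^S]\,\widetilde\eta\cong\Lambda$. An element of this module which dies in the cohomology with coefficients in $k$ is divisible, at some level, by a non-zero $a\in\gm$. By Theorem~\ref{thm:II} it lies in $a\Lambda$. Hence $k[G^S]\,\overline\eta\cong\Lambda/\gm\Lambda$.

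It remains to check that a function $W\in\Lambda$ with values in $\gm$ lies in $\gm\Lambda$. By Shintani's formula \cite{Shi}, the values of $W^{\ess,S}$ lie in the completed maximal unramified extension of a finite extension of $\mQ_p$. The values of $W$ lie in a finite dimensional vector space over this discretely valued field. So $|W|_p$ attains its supremum, and this gives the claim.
\end{proof}

\begin{rem}
For $n=2$, the reductions of $W_v^\ess$ and of its translate by $\mathrm{diag}(\varpi_v^{-1},1)$ are linearly independent. The corollary therefore gives the classical statement over every number field: the two degeneracy maps at $v$ send $\overline\eta$ to linearly independent classes.
\end{rem}

\begin{rem}
Let $\chi$ be a character of $F$ unramified at $S$. Multiplication by $\chi\circ\det$ preserves integral classes and $\cO$-valued functions. So the equivalence of (a) and (b) holds for all the twists $\pi\otimes\chi$, with the same period $\pb(\pi)$ and the same excluded primes. This is an integral form of the period relation of \cite{RS}.
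\end{rem}

\section{Cut-off operators}\label{sec:cut}

\begin{proof}[Proof of Lemma~$\ref{lem:cut}$]
We drop the index $v$. For integers $c_1,\dots,c_r\geq c$, let $C_r\subset\GL_r$ be the set of lower triangular matrices whose $i$-th row is congruent modulo $\varpi^{c_i}$ to the $i$-th row of the identity, for every $i$. We construct inductively $c_r$ and $e_r\in\cO[\GL_n(F_v)]$, for $0\leq r\leq n-1$, with the following property:
\begin{quotation}
for $W\in\mathcal U$, the restriction of $e_rW$ to $\GL_r$ is supported on $N_rC_r$, and $(e_rW)(xb)=\psi(x)W(1)$ for $x\in N_r$, $b\in C_r$.
\end{quotation}
Take $e_0=1$, and suppose that $e_{r-1}$ has been constructed. Let $P_r\subset\GL_r$ be the subgroup of matrices with last row $(0,\dots,0,1)$. Since $P_r=N_r\GL_{r-1}$, the restriction of $e_{r-1}W$ to $P_r$ is supported on $N_rC_{r-1}$ and is given there by the same formula.

For $u\in F_v^r$ put $x(u)=\left(\begin{smallmatrix}1_r&u\\0&1\end{smallmatrix}\right)\in\GL_{r+1}$. Every Whittaker function $W_1$ satisfies
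\[
W_1(hx(u))=\psi\Bigl(\sum_jh_{rj}u_j\Bigr)W_1(h)\qquad(h\in\GL_r).
\]
Choose $c_r\geq c$ so that $e_{r-1}\mathcal U$ is fixed by the principal congruence subgroup of level $\varpi^{c_r}$. Let $e'$ be the average of $\psi(-u_r)x(u)$ over $u\in(\varpi^{-c_r}d^{-1}\gr)^r$. On $e_{r-1}\mathcal U$ this is a finite sum whose coefficients are roots of unity divided by a power of $q$. So we may regard $e'$ as an element of $\cO[\GL_n(F_v)]$, and we put $e_r=e'e_{r-1}$.

On $\GL_r$, the operator $e'$ multiplies by the characteristic function of the set of $h$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\varpi^{c_r}$. Such an $h$ equals $yb$, where $y\in P_r$ and $b$ is the identity matrix with its last row replaced by that of $h$. The matrix $b$ fixes $e_{r-1}W$, and the union of the sets $C_{r-1}b$ is $C_r$. This completes the induction.

Put $e_v=e_{n-1}$. As $C_{n-1}\subset\cK(c)$, the required formula holds with $m_v=\vol(N_{n-1}\backslash N_{n-1}C_{n-1})$. On the lower triangular matrices in $\cK(1)$, the quotient measure is a constant multiple of the additive measure on the entries. Hence $m_v$ is a power of $q$ times
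\[
\vol(N_{n-1}\backslash N_{n-1}\cK(c'))=\vol(\cK(c'))/\vol(N_{n-1}\cap\cK(c')).
\]
The last denominator is a power of $q^{1/2}$, which is a unit in $\cO$.
\end{proof}

\section{Auxiliary primes and Gauss's lemma in group rings}\label{sec:gauss}

\subsection{Auxiliary primes}

\begin{proof}[Proof of Lemma~$\ref{lem:prime}$]
Let $B$ be the group of $T$-units of $F$. Put $F_\infty=F(\mu_{p^\infty})$ and $M=F_\infty(B^{1/p^\infty})$. Kummer theory embeds $\Gal(M/F_\infty)$ in $\Hom(B,\mZ_p(1))\cong\Hom(B,\mZ_p)$. The image is open. Indeed, $B\otimes\mZ_p$ injects into $H^1(F,\mZ_p(1))$ because $F^\times/B$ is free, and restriction to $F_\infty$ has the finite kernel $H^1(\Gal(F_\infty/F),\mZ_p(1))$. So there are $e\geq0$ and $\gamma\in\Gal(\overline F/F_\infty)$ whose Kummer character is
\[
b\longmapsto p^e\sum_{v\in T}\ord_v(b).
\]

The reductions modulo $\gm$ of the members of $\cX$ factor through a finite group of order prime to $p$, whereas $M/F(\mu_p)$ is a pro-$p$ extension. Thus $\Gal(\overline F/M)$ and $\Gal(\overline F/F(\mu_p))$ have the same image in this finite group. After multiplying $\gamma$ by an element of $\Gal(\overline F/M)$, we may assume that the $\chi(\gamma)$ are pairwise distinct modulo $\gm$.

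Consider the compositum of $F(\mu_{p^{N+e}},B^{1/p^{N+e}})$ with the fields cut out by $\cX$. By Chebotarev's theorem, infinitely many primes $\gq\nmid p$ outside $T$ have Frobenius $\gamma$ in it. They satisfy the first condition. Suppose that $v\in T$ and that $v^m$ is trivial in the ray class group modulo $\gq$. Then $v^m=(b)$ with $b\in B$ and $b\equiv1\pmod\gq$. So $b$ is a $p^{N+e}$-th power in $F_\gq$, and $\gamma$ fixes its $p^{N+e}$-th roots. Hence $p^{N+e}$ divides $p^em$.
\end{proof}

\subsection{Gauss's lemma}

\begin{proof}[Proof of Lemma~$\ref{lem:gauss}$]
We use induction on $D$, the case $D=0$ being clear. Put
\[
a=a_D,\qquad g=g_D,\qquad\theta'=\theta\prod_{i<D}(1-a_ig_i),\qquad\rho=\|(1-ag)\theta'\| .
\]
Then $\|\theta'\|\leq C'$, where $C'$ depends only on $C$ and the $a_i$. Let $N'$ be the integer given by the induction hypothesis.

Suppose first that $|1-a|_p\geq1$. If $|a|_p>1$, then $\rho=|a|_p\|\theta'\|$. If $|a|_p\leq1$, then $1-ag$ is a unit of the local ring $\cO[\Delta]$, so $\rho=\|\theta'\|$. In both cases $\|\theta'\|\leq\rho$, and $N=N'$ works.

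Suppose now that $|1-a|_p<1$. Choose $t$ such that $C'|p^t|_p\leq\epsilon$ and $C'|1-a^{p^s}|_p\leq\epsilon$ for all $s\geq t$. Put $N=N'+2t$. Write the order of $g$ as $p^{s+t}$, so that $s\geq t$, and put $h=g^{p^s}$. Since $1-ag$ divides $1-a^{p^s}h$ in $\cO[\Delta]$, we have
\[
\|(1-h)\theta'\|\leq\max\{\rho,\epsilon\}.
\]
So the coefficients of $\theta'$ on a coset of $\langle h\rangle$ differ from each other by at most $\max\{\rho,\epsilon\}$. There are $p^t$ of them, so their sum also has absolute value at most $\max\{\rho,\epsilon\}$. This bounds the norm of the image of $\theta'$ in $\mC[\Delta/\langle h\rangle]$.

In $\Delta/\langle h\rangle$ the $g_i$ have order at least $p^{N'}$. The image of $\theta$ has norm at most $C$ and the same augmentation as $\theta$. The induction hypothesis, applied to this image, gives the assertion.
\end{proof}

\section{Unramified Whittaker functions}\label{sec:unram}

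This section proves Proposition~\ref{prop:unram}. We drop the index $v$, and write $G=\GL_n(F_v)$, $K=\GL_n(\gr_v)$, $N=N_n(F_v)$ and $\cW=\cW(\pi_v)$. After a left translation we may assume that $\psi$ has conductor $\gr_v$. Let $\alpha\in(\cO^\times)^n$ be the Satake parameter, and let $B$ be the upper triangular Borel subgroup. Shintani's formula \cite{Shi} reads
\begin{equation}\label{eq:shintani}
W^\ess(\varpi^\mu)=\delta_B^{1/2}(\varpi^\mu)\,s_\mu(\alpha)
\end{equation}
for dominant $\mu\in\mZ^n$, where $\delta_B$ is the modulus character and $s_\mu$ is the Schur function. The value is $0$ for other $\mu$. In particular $W^\ess$ is $\cO$-valued.

\subsection{Degenerate Whittaker coinvariants}
Let $Q=LU$ be a standard parabolic subgroup. Let $\psi_L$ be the character of $N$ which is trivial on $U$ and equals $\psi$ on $N\cap L$. For a smooth $\cO[G]$-module $X$, let $D_L(X)$ be its module of $(N,\psi_L)$-coinvariants. It is the module of Whittaker coinvariants of the normalised Jacquet module $J_Q(X)$.

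The functors $J_Q$ and $D_L$ are exact, because $q$ is invertible in $\cO$. Moreover
\begin{equation}\label{eq:detect}
D_L(X)=0\text{ for all }L\quad\Longrightarrow\quad X=0 .
\end{equation}
Indeed, a non-zero module has a non-zero Bernstein--Zelevinsky derivative of positive order, and one iterates. See \cite{BZ}, and \cite[Section~3.1]{EH} for modules over the Witt ring $W(k)\subset\cO$.

Let $R=\cO[x_1^{\pm1},\dots,x_n^{\pm1}]$, and let $R_L$ be its ring of invariants under the Weyl group $\gS_L\subset\gS_n$ of $L$. The Satake isomorphism identifies $R_L$ with the spherical Hecke algebra of $L$. The products $s^L_\mu$ of Schur functions of the blocks, for $\mu$ dominant for $L$, form an $\cO$-basis of $R_L$. Put $A=R_L\otimes_{R_G,\alpha}\cO$.

Let $X$ be $\cM_v$ or $\cW$, with its distinguished $K$-fixed vector $w$. The image of $w$ in $J_Q(X)$ is fixed by $K\cap L$, and $R_G$ acts on it through $\alpha$. Letting $R_L$ act on it defines a map $j\colon A\to D_L(X)$. In $D_L(X)$ we have
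\begin{equation}\label{eq:CS}
\varpi^\mu w=\begin{cases}\delta_B^{1/2}(\varpi^\mu)\,j(s_\mu^L)&\text{if $\mu$ is dominant for $L$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
This is Shintani's formula for $L$. His proof uses only the recursion given by the Hecke operators, and so it applies to a spherical vector in any smooth $\cO[L]$-module.

We also use the following consequence of the theorem of Helm and Moss \cite{HM}. The centre of the category of smooth $W(k)[\GL_r(F_v)]$-modules contains elements which act, on irreducible representations in characteristic zero, by the coefficients of the characteristic polynomial of a Frobenius element on the Langlands parameter, up to fixed powers of $q^{1/2}$. We apply this to each block of $L$, and also use the central elements of $L$. It follows that
\begin{itemize}
\item[(Z)] for each $f\in R_L$ there is an endomorphism $z_f$ of the identity functor on smooth $\cO[L]$-modules which acts on $(K\cap L)$-fixed vectors as the Hecke operator $f$.
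\end{itemize}

\subsection{A perfect pairing}
Define an $R_G$-linear map $\partial_L^G\colon R_L\to R_G$ by
\[
\partial_L^G(f)=\sum_{u\in\gS_n/\gS_L}u\Bigl(f\prod_{(i,i')}(1-x_{i'}/x_i)^{-1}\Bigr),
\]
where $(i,i')$ runs over the pairs with $i<i'$ in different blocks. It induces a map $\partial\colon A\to\cO$. By Weyl's character formula, $\partial_L^G(s^L_\mu)=s_\mu$ for dominant $\mu$.

\begin{lem}\label{lem:perfect}
The $\cO$-module $A$ is free of rank $m=[\gS_n:\gS_L]$, and the pairing $(f,f')\mapsto\partial(ff')$ on it is perfect.
\end{lem}

\begin{proof}
Let $H$ be the diagonal torus, so that $R_H=R$. Each step of the tower $R_G\subset R_G[x_1]\subset R_G[x_1,x_2]\subset\dots\subset R$ has the form $R'[X]/(P)$ with $P$ monic. By Euler's lemma, the form $f\mapsto\sum_{P(x)=0}f(x)/P'(x)$ defines a perfect pairing on it. The composite of these forms is $f\mapsto\sum_{u\in\gS_n}u\bigl(f/\prod_{i<i'}(x_i-x_{i'})\bigr)$. It differs from $\partial^G_H$ by multiplication by a monomial. So $R$ is free over $R_G$, and $\partial_H^G$ defines a perfect pairing. The same holds for $R$ over $R_L$ and $\partial^L_H$.

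In particular $R_L$ is projective of rank $m$ over $R_G$. Since $\partial^G_H=\partial^G_L\circ\partial^L_H$, the map $R_L\to\Hom_{R_G}(R_L,R_G)$ given by $\partial_L^G$ becomes bijective after applying $\Hom_{R_L}(R,-)$. Hence it is bijective. We conclude by specialising at $\alpha$.
\end{proof}

\subsection{Constant terms}
By the geometric lemma \cite{BZ}, $J_Q(\cW)$ has a filtration by $m$ principal series of $L$, whose parameters are permutations of $\alpha$. Hence $\dim_\mC D_L(\cW)=m$.

\begin{lem}\label{lem:constant}
There is a linear form $\beta$ on $D_L(\cW)$ such that $\beta\circ j=\partial$, and such that $\beta\otimes1$ maps every $E$-valued function in $\cW\otimes_\cO E$ into $E$.
\end{lem}

\begin{proof}
Choose $\nu\in\mZ^n$ which is constant on each block of $L$ and strictly decreasing from block to block, and put $t=\varpi^\nu$. For $W\in\cW$ put
\[
c_i(W)=\delta_B^{-1/2}(t^i)\,W(t^i).
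\]
For $x\in N$ we have $\psi(t^ixt^{-i})=\psi_L(x)$ when $i$ is large. So the germ at $+\infty$ of the sequence $(c_i(W))_i$ depends only on the image of $W$ in $D_L(\cW)$. The normalised action of $t$ on $D_L(\cW)$ corresponds to the shift of germs.

The eigenvalues of $t$ are roots of $\Phi(X)=\prod_{u\in\gS_n}(X-(u\alpha)^\nu)$. Hence the germ satisfies the linear recurrence with characteristic polynomial $\Phi^m$. This polynomial is monic over $\cO$ with unit constant term. Extend the germ to the unique solution of the recurrence on $\mZ$, and let $\beta(W)$ be its term of index $0$. It is an $\cO$-linear combination of terms $c_i(W)$ with $i$ large, which gives the second property.

Let $\mu$ be dominant for $L$. For large $i$ the weight $\mu+i\nu$ is dominant, and \eqref{eq:shintani} gives
\[
c_i(\varpi^\mu W^\ess)=\delta_B^{1/2}(\varpi^\mu)\,s_{\mu+i\nu}(\alpha)=\delta_B^{1/2}(\varpi^\mu)\,\partial(x^{i\nu}s^L_\mu).
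\]
The right hand side satisfies the recurrence for all $i\in\mZ$, because $\Phi(x^\nu)=0$ in $A$. Taking $i=0$ and using \eqref{eq:CS}, we get $\beta(j(s_\mu^L))=\partial(s_\mu^L)$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:unram}$]
By (Z) and Lemma~\ref{lem:constant}, we have
\[
\beta(z_fj(f'))=\beta(j(ff'))=\partial(ff')\qquad(f\in R_L,\ f'\in A).
\]
By Lemma~\ref{lem:perfect}, the map $j\colon A[1/p]\to D_L(\cW)$ is injective. It is bijective by comparison of dimensions.

By the Iwasawa decomposition and \eqref{eq:CS}, the map $j\colon A\to D_L(\cM_v)$ is surjective. It follows that $D_L(\cM_v)\to D_L(\cW)$ is injective for every $L$. By exactness and \eqref{eq:detect}, the map $\cM_v\to\cW$ is injective.

Let $V$ be the $\cO[G]$-module of $E$-valued functions in $\cW\otimes_\cO E$. It contains $\cM_v\otimes_\cO E$, and exactness gives
\[
A\otimes_\cO E=D_L(\cM_v\otimes_\cO E)\subset D_L(V)\subset A[1/p]\otimes_\cO E .
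\]
Let $y\in D_L(V)$. The operators $z_f$ preserve $J_Q(V)$, and hence $D_L(V)$. So Lemma~\ref{lem:constant} shows that $(\partial\otimes1)(fy)\in E$ for all $f\in A$. By Lemma~\ref{lem:perfect}, $y$ lies in $A\otimes_\cO E$. Thus $D_L(V/(\cM_v\otimes_\cO E))=0$ for all $L$, and \eqref{eq:detect} completes the proof.
\end{proof}

\appendix

\section{Companions with non-zero critical values}\label{sec:app}

\begin{proof}[Proof of Proposition~$\ref{prop:NV}$]
Put $\nu=\lambda^\vee$. All the conjugates of $\pi$ under $\mathrm{Aut}(\mC)$ are cuspidal and have pure weights \cite{Clo}. So there is $w\in\mZ$ such that
\[
\nu_{\tau,i}+\nu_{c\tau,n+1-i}=w
\]
for all $\tau$, all $i$ and every conjugate $c$ of complex conjugation. Consequently $\nu_\tau$ depends only on the restriction of $\tau$ to the largest totally real or CM subfield $F_1$ of $F$. If $F_1$ is a CM field, fix a CM type $\Sigma$ of it. Recall that every infinity type of constant weight on a CM field belongs to an algebraic Hecke character, which can be taken unramified at $p$.

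\emph{The case $n=2$.}
If $F_1$ is totally real, put $\mu_\tau=\lfloor w/2\rfloor$. Otherwise put $\mu_\tau=\nu_{\tau,1}$ and $\mu_{\bar\tau}=\nu_{\bar\tau,2}$ for $\tau$ above $\Sigma$. Then \eqref{eq:interlace} holds, and $\mu$ is the infinity type of a Hecke character $\sigma$ of $F$ unramified at $p$. After a quadratic twist, $\sigma$ is a companion.

Choose a large prime $\ell$, and a ramified character $\omega$ of $F$ of order $\ell$ which is unramified at $p$. By Rohrlich's theorem \cite{Roh} (see also \cite{FH}), there is a wide ray class character $\chi_1$, unramified at $p$ and at the conductor of $\omega$, such that $L(\frac12,\pi\otimes\sigma\omega\chi_1)\neq0$. The order of $\chi=\omega\chi_1$ is divisible by $\ell$.

\emph{The case of regular weight.}
Define $\mu$ by
\[
\mu_{\tau,i}=\nu_{\tau,i},\qquad\mu_{\bar\tau,n-i}=w+1-\nu_{\tau,i}.
\]
If $F_1$ is a CM field, we impose this for $\tau$ above $\Sigma$ and $1\leq i\leq n-1$. If $F_1$ is totally real, so that $n$ is odd, we impose it for all $\tau$ and $1\leq i\leq(n-1)/2$. Regularity of $\nu$ gives \eqref{eq:interlace}.

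We construct $\sigma$ by automorphic induction. Choose a cyclic extension $K/\mQ$ of degree $n-1$, unramified at $p$ and linearly disjoint from $F$. Take it totally real in the first case and imaginary in the second, so that $F_1K$ is a CM field. The embeddings of $F_1K$ can be labelled by pairs $(\tau,i)$, with $\tau\colon F_1\to\mC$ and $1\leq i\leq n-1$, in such a way that the complex conjugate of $(\tau,i)$ is $(\bar\tau,n-i)$. The infinity type $(\mu_{\tau,i}+n-1-i)_{\tau,i}$ then has constant weight.

Take a Hecke character of this type which is unramified at $p$, and compose it with the norm from $FK$. Its conjugates under $\Gal(FK/F)$ have distinct infinity types, so its automorphic induction to $F$ is cuspidal \cite{AC}. The twist $\sigma$ of this representation by $|\det|^{(2-n)/2}$ is regular algebraic, and hence cohomological, of weight $\mu$ \cite{Clo}. It is unramified at $p$. It is a companion, since $F$ has no real place when $n$ is even.

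The purity weights of $\pi$ and $\sigma$ are $-w$ and $w+1$. So $L(\frac12,\pi\times\sigma\otimes\chi)$ is the value at $1$ of the Rankin--Selberg $L$-function of two unitary cuspidal representations. It is non-zero for every character $\chi$ of $F$ \cite{Sha}. We may therefore take any $\chi$ of large prime order which is unramified at $p$.
\end{proof}

\end{document}
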